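\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Gal}{\operatorname{Gal}}

\title{Hasse Principle Violations From a Modular Unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P. L. Clark showed that over any global field one can effectively find Atkin-Lehner twists of the modular curves $X(N,M)$ which violate the Hasse Principle. We give a proof that needs no uniform bound on torsion, no form of the Mordell conjecture and no lower bound for class numbers. Over a number field, we compute the valuations of one modular unit and apply Chebotarev's theorem. Over a function field, we count cusps. For number fields of degree $d$, the argument applies as soon as $M > 12d+1$.
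\end{abstract}

\maketitle

\section*{Notation}

Throughout, $k_0$ is $\Q$ or $\F_p(t)$, and $k/k_0$ is a separable extension of finite degree $d$. When $k_0 = \Q$ we put $p = 1$. A finite place $v$ of a global field is identified with its $\Z$-valued valuation, and extensions of this valuation are also written $v$. We take $\Qbar \subset \C$ and write $\bar{a}$ for the complex conjugate of $a$.

Let $M \geq 5$ and $N$ be primes different from $p$, with $N \equiv -1 \pmod M$. Let $Y$ be the fine moduli scheme over $\Z[\frac{1}{MN}]$ of triples $(E,C,P)$: an elliptic curve, a cyclic subgroup of order $N$ and a point of order $M$. Adding the cusps gives a smooth projective curve $X = X(N,M)$ over $\Z[\frac{1}{MN}]$ with geometrically connected fibers \cite{DR}. Let $g$ be its genus. The \textbf{Atkin-Lehner involution} $w = w_N$ of $X$ is given on $Y$ by
\[ w(E,C,P) = (E/C,\ E[N]/C,\ P \bmod C); \]
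its square is trivial because $(E,C,NP) = (E,C,-P) \cong (E,C,P)$. It lies over the usual involution of the smooth projective $\Z[\frac{1}{N}]$-curve $X_0(N)$, which exchanges the two cusps in every fiber. So on either curve, \emph{no cusp of any fiber is fixed by $w$}.

For a separable quadratic extension $l/k_0$, let $\T_l$ be the \textbf{twist} of $X_{/k_0}$ by $w$ and $l$. If a field $K \supset k_0$ contains $l$, then $\T_l(K) = X(K)$. Otherwise, with $\sigma$ the generator of $\Gal(Kl/K)$,
\begin{equation}
\label{TWIST}
\T_l(K) = \{ x \in X(Kl) \mid \sigma x = wx \}.
\end{equation}

\section{Introduction}

In 2009, Poonen gave an algorithm producing a curve that violates the Hasse Principle (HP) over any given global field \cite{Poonen10}. Prompted by a question from him, Clark showed that such curves can be found among the twists $\T_l$ \cite[Main Theorem]{Clark09}. Our purpose is to give a simpler proof of Clark's theorem. We obtain it with explicit constants.

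\begin{mainthm}
Put $B(1,d) = 12d+1$, and $B(p,d) = 2(p+1)^d+1$ for $p > 1$. There is an algorithm which, given $k$ and primes $M,N > B(p,d)$ with $N \equiv -1 \pmod M$, lists infinitely many separable quadratic extensions $l/k_0$ such that $\T_l$ has a point over every completion of $k_0$, while $\T_l(k) = \varnothing$. In particular, each of these twists violates HP both over $k_0$ and over $k$.
\end{mainthm}

The difficulty is to exclude $k$-rational points effectively. Clark's proof refines his Twist Anti-Hasse Principle \cite{Clark08}, which in all its versions (see also \cite{CS}) assumes that $(X/w)(k)$ is finite. To make it effective he determines this set. For number fields he uses Merel's uniform boundedness theorem \cite{Merel}, along with the growth of imaginary quadratic class numbers. For function fields he uses Poonen's uniform open image theorem \cite{Poonen07}, along with Deuring's correspondence. Yap has recently given a more elementary proof of Merel's theorem for prime torsion \cite{Yap}; it still goes through a rank zero quotient of a modular Jacobian and the formal immersion criterion. The constructions of Poonen and Colliot-Th\'el\`ene in \cite{Poonen10} avoid Merel's theorem, but they yield other curves.

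We do not determine $(X/w)(k)$, or even use its finiteness. Instead we exploit the freedom to choose $l$. Suppose $k$ is a number field and $l = \Q(\sqrt{q})$. A point $x \in \T_l(k)$ is congruent, at a prime above $q$, to a fixed point $z$ of $w$. We write down a $w$-invariant modular unit $u$ such that all valuations of $u(x)$ are divisible by $M$, whereas some valuation of $u(z)$ is not. Chebotarev's theorem then supplies primes $q$ at which every possible $u(x)$ is an $M$th power and no $u(z)$ is. For these $q$ the congruence is impossible. The hypothesis $M \mid N+1$, already needed for $w$ to have fixed points, is what makes the valuations divisible by $M$.

Several ingredients come from earlier work. The construction of fixed points in Lemma \ref{FIXED}b) and the local argument of Lemma \ref{LOCAL} are Clark's \cite{Clark08}, \cite{Clark09}; we include their short proofs. Descent by a quotient of discriminants, evaluated at CM points, is the method by which Mazur \cite{Mazur} and Gross \cite{Gross} studied Heegner points on Eisenstein quotients. The valuations in Proposition \ref{CM}b) are classical \cite[Ch.~12]{Lang}. Sieving and descent were applied to Atkin-Lehner twists over $\Q$ by Ozman \cite{Ozman} and Stankewicz \cite{Stankewicz}. Primes at which a rational point meets a CM point are central to \cite{Yap}, and congruences between the values of a function at a rational point and at a branch point appear, for covers of elliptic curves, in \cite{NewPoints}. In characteristic $p$ we use Ogg's idea of bounding gonality by counting points \cite{Ogg}. Our contribution is to show that one modular unit suffices to produce the twists over every number field.

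In \S 2 we study the fixed points of $w$ and the unit $u$. The Main Theorem is proved in \S 3.

\section{Fixed points and a modular unit}

\subsection{Fixed points and local points}

\begin{lemma}
\label{FIXED}
a) The fixed scheme of $w$ on $X$ is finite \'etale over $\Z[\frac{1}{2MN}]$. The fixed scheme of $w$ on $X_0(N)$ is finite \'etale over $\Z[\frac{1}{2N}]$. \\
b) Every geometric fiber of $X$ contains a fixed point. \\
c) If $(E,C,P) \in Y(\Qbar)$ is fixed, then $E$ has an endomorphism $\phi$ with kernel $C$ such that $\phi^2 = -N$ and $\phi P = P$.
\end{lemma}

\begin{proof}
a) These schemes are proper, and they have finite fibers because no cusp is fixed. Over a base on which $2$ is invertible, the fixed scheme of an involution of a smooth scheme is smooth \cite[Prop.~3.4]{Edixhoven}.

b) Take $E = \C/\Z[\sqrt{-N}]$ and $\phi = \sqrt{-N}$. The kernel of $\phi - 1$ has order $N+1$, so it contains a point $P$ of order $M$. Then $(E,\ker \phi,P)$ is fixed. The fixed scheme is proper over $\Z[\frac{1}{MN}]$, so it meets the other fibers too.

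c) An isomorphism $w(E,C,P) \cong (E,C,P)$ gives an endomorphism $\phi$ with kernel $C$ such that $\phi(E[N]) = C$ and $\phi P = P$. The kernel of $\phi^2$ is $E[N]$, so $\phi^2 = -N\epsilon$ for an automorphism $\epsilon$. Since $-NP = P$, we get $\epsilon P = P$. But $\deg(\epsilon - 1) \leq 4 < M$, so $\epsilon = 1$.
\end{proof}

Let $S$ be the finite set of places of $k_0$ consisting of $\infty$, the places whose residue field has at most $4g^2$ elements and, if $k_0 = \Q$, the primes $2$, $M$ and $N$.

\begin{lemma}
\label{LOCAL}
Suppose that $l/k_0$ splits at every place of $S$, and that $w$ has a fixed point over the completion of $k_0$ at every place which ramifies in $l$. Then $\T_l$ has a point over every completion of $k_0$.
\end{lemma}

\begin{proof}
For $1 \leq a \leq \frac{M-1}{2}$, the N\'eron polygon with smooth locus $\Gm \times \Z/M\Z$, equipped with
\begin{equation}
\label{CUSPS}
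C = \mu_N, \qquad P = (1,a),
\end{equation}
defines a cusp of $X$ which is rational over the prime field. This takes care of the split places. At a ramified place, the given fixed point satisfies (\ref{TWIST}). An inert place lies outside $S$. There, twisting $X$ by the \'etale quadratic extension of the valuation ring gives a smooth projective model of $\T_l$. If the residue field has $n > 4g^2$ elements, Weil's bound gives at least $n+1-2g\sqrt{n} > 0$ points on the special fiber, and they lift by Hensel's Lemma.
\end{proof}

\subsection{The modular unit}

Let $\Delta(E,\omega)$ be the discriminant of an elliptic curve with a nowhere vanishing differential. It is a unit on the base, and $\Delta(E,a\omega) = a^{-12}\Delta(E,\omega)$. For a point $x = (E,C,P)$ of $Y$, let $\psi: E \to E' = E/\langle P \rangle$ be the quotient map, which is \'etale. Choose $\omega'$ on $E'$ locally on the base, and put
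\[ \delta(x) = \frac{\Delta(E',\omega')}{\Delta(E,\psi^*\omega')}, \qquad u(x) = \delta(x)\,\delta(wx). \]
The choice of $\omega'$ cancels. Hence $\delta$ and $u$ are units on the $\Z[\frac{1}{MN}]$-scheme $Y$, and $u \circ w = u$. (In classical notation, $\delta = M^{12}\Delta(M\tau)/\Delta(\tau)$.)

Suppose $x$ is defined over a non-Archimedean local field $(K',v)$ of characteristic $0$, over which $E$ has good or split multiplicative reduction. Then so does $E'$. Let $\omega,\omega'$ be N\'eron differentials, with minimal discriminants $\Delta,\Delta'$. Any isogeny pulls a N\'eron differential back to an integral multiple of a N\'eron differential. Write $\psi^*\omega' = c\,\omega$ and $\hat{\psi}^*\omega = \hat{c}\,\omega'$, where $\hat{\psi}$ is the dual isogeny. Then $c$ and $\hat{c}$ are integral, and
\begin{equation}
\label{VAL}
c\hat{c} = M, \qquad v(\delta(x)) = 12\,v(c) + v(\Delta') - v(\Delta).
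\end{equation}
We apply this first to points of small degree and then to fixed points.

\begin{prop}
\label{SMALL}
Let $K$ be a number field with $6[K:\Q] < M-1$, and let $x \in Y(K)$. Then $M$ divides $v(u(x))$ for every finite place $v$ of $K$.
\end{prop}

\begin{proof}
Write $x = (E,C,P)$, and choose a finite extension $K'/K_v$ over which $E$ has good or split multiplicative reduction.

Step 1: We show that $v(c) = 0$. If $v \nmid M$, this follows from $c\hat{c} = M$. Let $v \mid M$. After adjoining a fourth or a sixth root of a uniformizer, we can rescale a short Weierstrass equation for $E$ so that both coefficients are integral and one is a unit. As $M \geq 5$, the reduction is then good or multiplicative, and in the latter case an unramified extension makes it split. We may therefore assume
\[ e(K'/\Q_M) \leq 6[K:\Q] < M-1. \]
Under this inequality the formal group of $E$ has no $K'$-rational point of order $M$ \cite[Thm.~IV.6.1]{AEC}.

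On formal groups, $\psi$ is an integral power series $cT + \cdots$ with $c \neq 0$. Its reduction is nonzero, since that of $\hat{\psi} \circ \psi = [M]$ is. If $v(c) > 0$, Weierstrass preparation gives a nonzero root of positive valuation. Thus a nonzero point of $\ker \psi = \langle P \rangle \subset E(K')$ lies in the formal group, a contradiction.

Step 2: By Step 1, $v(\delta(x)) = v(\Delta') - v(\Delta)$. The same applies to $wx \in Y(K)$, whose $M$-isogeny is $E/C \to E'/\psi(C)$. If the reduction is good, it follows that $v(u(x)) = 0$.

Otherwise $E$ is a Tate curve $\Gm/Q^{\Z}$, with $v(\Delta) = v(Q)$ \cite[Ch.~V]{ATAEC}. The Tate parameter of $E/C$ is $Q^N$ if $C = \mu_N$, and is an $N$th root of $Q$ if not. The curve $E'$ is also a Tate curve, and $\psi$ is induced by the identity or the $M$th power map of $\Gm$. So $C = \mu_N$ if and only if $\psi(C) = \mu_N$. Passing from $x$ to $wx$ therefore multiplies $v(\Delta)$ and $v(\Delta')$ by the same factor $N^{\pm 1}$. Hence one of the two integers $v(\delta(x))$, $v(\delta(wx))$ is $N$ times the other. Their sum $v(u(x))$ is divisible by $N+1$, and so by $M$.
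\end{proof}

\begin{prop}
\label{CM}
Let $z \in Y(\Qbar)$ be a fixed point of $w$. \\
a) The point $z$ is rational over a number field which is tamely ramified above $M$. \\
b) For every valuation $v$ of $\Qbar$ above $M$, we have $v\bigl(u(z)\overline{u(z)}\bigr) = 24\,v(M)$.
\end{prop}

\begin{proof}
Write $z = (E,C,P)$ and take $\phi$ as in Lemma \ref{FIXED}c). Then $\hat{\phi} = -\phi$, and $\phi$ acts on differentials by a square root $\alpha$ of $-N$. The fixed scheme on $X_0(N)$ contains $(E,C)$ and avoids the cusps. By Lemma \ref{FIXED}a), $j(E)$ is therefore integral above $M$, and $K = \Q(j(E),\alpha)$ is unramified above $M$.

a) Choose a model of $E$ over $K$. An endomorphism is determined by its action on differentials, so $\phi$ and $C$ are defined over $K$. On $E[M]$, the map $\phi$ has trace $0$ and determinant $N \equiv -1$. So $\langle P \rangle$ is its full eigenspace for the eigenvalue $1$, and is Galois stable. Thus $z$ is rational over $K(P)$, whose degree over $K$ divides $M-1$.

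b) Work over a local field over which $z$ and $\phi$ are defined and $E$ has good reduction. Since $u(z) = \delta(z)^2$, formula (\ref{VAL}) gives $v(u(z)) = 24\,v(c)$. As $\phi - 1$ kills $P$, we have $\phi - 1 = \theta \circ \psi$ for an isogeny $\theta$, and dually $-\phi - 1 = \hat{\psi} \circ \hat{\theta}$. On differentials, this shows that
\[ c \mid \alpha - 1, \qquad \hat{c} \mid \alpha + 1. \]
The numbers $\alpha \pm 1$ differ by $2$ and have product $-(N+1)$, so exactly one of them is a unit at $v$. If it is $\alpha - 1$, then $v(c) = 0$. If it is $\alpha + 1$, then $v(\hat{c}) = 0$ and $v(c) = v(M)$. Since $\bar{\alpha} = -\alpha$, one of these cases holds for $v$ and the other for the valuation $a \mapsto v(\bar{a})$. Adding the two gives the result.
\end{proof}

\section{HP violations from Atkin-Lehner twists}

\subsection{Number field case}

Let $k_0 = \Q$ and $M > 12d+1$. Let $Z \subset Y(\Qbar)$ be the finite, nonempty set of fixed points of $w$, and put
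\[ V = \{ a \in k^{\times} \mid M \text{ divides } v(a) \text{ for every finite place } v \text{ of } k \}. \]
The group $V/k^{\times M}$ is finite: it is an extension of the $M$-torsion of the class group by the units modulo $M$th powers.

Let $L$ be the Galois closure over $\Q$ of the field generated by $k$, the fields of definition of the points of $Z$, a primitive $M$th root of unity $\zeta$, and the square roots of $-1$ and of the primes in $S$. By Proposition \ref{CM}a) and the inequality $d < M$, the field $L$ is a compositum of fields tamely ramified above $M$. Hence $L$ is itself tamely ramified above $M$.

Call a prime number $q$ \textbf{admissible} if there is an embedding $L \hookrightarrow \Q_q$ under which
\begin{itemize}
\item[(i)] every element of $V$ is an $M$th power in $\Q_q$, and
\item[(ii)] for no $z \in Z$ is $u(z)$ an $M$th power in $\Q_q$.
\end{itemize}
Such a $q$ splits completely in $L$, so $q \notin S$. We show that the fields $l = \Q(\sqrt{q})$, for $q$ admissible, satisfy the Main Theorem.

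\medskip \noindent
Step 1: \emph{There are infinitely many admissible primes.} Fix a place $v$ of $L$ above $M$, and consider the homomorphism
\[ \lambda: L^{\times}/L^{\times M} \to \Z/M\Z, \qquad \lambda(a) = v(a) + v(\bar{a}). \]
It vanishes on $V$, since each summand restricts on $k$ to an integer multiple of a normalized valuation. For every $z \in Z$, Proposition \ref{CM}b) gives $\lambda(u(z)) = 24\,v(M)$, which is nonzero modulo $M$ by tameness.

Let $\Gamma \subset L^{\times}/L^{\times M}$ be the finite group generated by $V$ and $u(Z)$. By Kummer theory there is $\gamma \in \Gal(L(\Gamma^{1/M})/L)$ with
\[ \gamma(a^{1/M}) = \zeta^{\lambda(a)} a^{1/M} \quad \text{for all } a \in \Gamma. \]
By Chebotarev's theorem, the unramified primes $\mathfrak{q}$ of $L$ with Frobenius $\gamma$ have positive density. This remains true if we keep only those with $L_{\mathfrak{q}} = \Q_q$, since the others have density zero. For such a prime, $a \in \Gamma$ is an $M$th power in $\Q_q$ exactly when $\lambda(a) = 0$. So $q$ is admissible.

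\medskip \noindent
Step 2: \emph{If $q$ is admissible, $\T_l$ has points everywhere locally.} The number $-1$ and all primes in $S$, including $2$, are squares in $\Q_q$. So $q \equiv 1 \pmod 8$, and by quadratic reciprocity $l$ splits at every place of $S$. Only $q$ ramifies in $l$, and $\varnothing \neq Z \subset X(L) \subset X(\Q_q)$. Now apply Lemma \ref{LOCAL}.

\medskip \noindent
Step 3: \emph{If $q$ is admissible, $\T_l(k) = \varnothing$.} View $k \subset L \subset \Q_q$ by an embedding satisfying (i) and (ii). Then $kl \subset \Q_q(\sqrt{q})$ is quadratic over $k$, and $\sigma$ is induced by the nontrivial automorphism of $\Q_q(\sqrt{q})/\Q_q$. This automorphism acts trivially on the residue field $\F_q$.

Suppose $x \in X(kl)$ satisfies $\sigma x = wx$. The reduction of $x$ in $X(\F_q)$ is then fixed by $w$. In particular it is not a cusp, so $x \in Y(kl)$. By Lemma \ref{FIXED}a), the reduction lifts to a fixed point $z \in Y(\Z_q)$, which belongs to $Z$.

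We have $\sigma(u(x)) = u(wx) = u(x)$, so $u(x) \in k^{\times}$. Since $6[kl:\Q] = 12d < M-1$, Proposition \ref{SMALL} shows that all valuations of $u(x)$ in $kl$ are divisible by $M$. As $M$ is odd, the same holds in $k$. Thus $u(x) \in V$, and by (i) it is an $M$th power in $\Q_q$.

On the other hand, $u$ is a unit on $Y$, and $x$ and $z$ have the same reduction. Therefore
\[ u(z)/u(x) \in 1 + q\Z_q \subset \Q_q^{\times M}. \]
So $u(z)$ is an $M$th power in $\Q_q$, contrary to (ii).

\medskip \noindent
Step 4: \emph{Admissibility is decidable.} The $j$-invariants of the points of $Z$ are roots of the nonzero polynomial $\Phi_N(T,T)$, where $\Phi_N$ is the modular polynomial. Division polynomials and V\'elu's formulas for quotient isogenies then give $Z$ and $u(Z)$. The genus formula gives $S$, and hence we obtain $L$. Generators of $V/k^{\times M}$ come from the unit group and class group of $k$, which are computable \cite[\S 5]{Lenstra}. For a given $q$, conditions (i) and (ii) amount to finitely many tests for $M$th powers in $\Q_q$. Running through the primes completes the algorithm. \qed

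\subsection{Function field case}

Let $k_0 = \F_p(t)$ and $M > 2(p+1)^d+1$. We regard $X$ as a curve over $\F_p$.

\medskip \noindent
Step 1: \emph{The extensions.} By Lemma \ref{FIXED}b), a search finds an $m$ such that $w$ has a fixed point over $\F_{p^m}$. Let $h$ be the product of the monic irreducible polynomials in $S$. Consider the monic irreducible $f \in \F_p[t]$ which are unramified in $k$ and satisfy
\[ f \equiv 1 \pmod h, \qquad 2m \mid \deg f, \qquad \deg f > \deg h. \]
These conditions are decidable. Infinitely many $f$ satisfy them, since the class of $1$ modulo $h$ contains monic irreducibles of every large degree \cite[Thm.~4.8]{Rosen}. Define $l = k_0(y)$ by
\[ y^2 = f \quad (p > 2), \qquad\qquad y^2 + y = h/f \quad (p = 2). \]
Then $l/k_0$ splits at every place of $S$ and ramifies exactly at $f$. The completion of $k_0$ at $f$ contains $\F_{p^m}$. By Lemma \ref{LOCAL}, $\T_l$ has points everywhere locally.

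\medskip \noindent
Step 2: \emph{We have $\T_l(k) = \varnothing$.} The extension $kl/k$ is quadratic and ramified above $f$. So $kl$ and $k$ have the same constant field $\F$, and $\#\F \leq p^d$. Suppose $x \in X(kl)$ satisfies $\sigma x = wx$.

If $x \in X(\F)$, then $wx = \sigma x = x$, so $x$ is not a cusp. It gives an elliptic curve over $\F$ with a rational point of order $M$. But such a curve has at most $2p^d+1 < M$ rational points.

If $x \notin X(\F)$, then $x$ makes $kl$ a finite extension of $\F_p(X)$. We use the standard descent of gonality (cf. \cite[Appendix A]{Poonen07}). Since $t$ is transcendental over $\F_p$, its characteristic polynomial $\prod_i (T - t_i)$ for this extension has a nonconstant coefficient $b \in \F_p(X)$. At each place $v$ of $\F_p(X)$,
\[ -v(b) \leq \sum_i \max(0,-v(t_i)). \]
The right side is the multiplicity of $v$ in the pushforward to $X$ of the polar divisor of $t$. That divisor has degree $[kl:\F_p(t)] = 2d$ over $\F_p$. So $b: X \to \PP^1$ has degree at most $2d$, and
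\[ \# X(\F_p) \leq 2d(p+1) \leq 2(p+1)^d < M-1. \]
However, the $\frac{M-1}{2}$ rational cusps (\ref{CUSPS}) are distinct, since automorphisms of a N\'eron polygon act by $\pm 1$ on its component group. They all lie over one cusp of $X_0(N)$, and their images under $w$ lie over the other. Hence $\# X(\F_p) \geq M-1$. This contradiction finishes the proof of the Main Theorem. \qed

\medskip \noindent
Remark: For $M$ beyond Merel's bound, Clark's argument gives more information about a number field $k$ than the Main Theorem records: it excludes $k$-points on all twists outside an explicit finite set. Ours excludes them on the twists by a computable set of primes of positive density. This is all that the theorem requires, and it is why a bound on torsion can be avoided.

\end{document}
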